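# A volume proof that skinning maps are finite-to-one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dumas's theorem that Thurston's skinning map has finite fibers, allowing disconnected boundary and torus cusps. Stokes' theorem computes the volume enclosed by an Epstein surface, and a linear isoperimetric inequality bounds it. The two are compatible only if the Schwarzian derivative stays bounded, and the maximum principle then finishes the proof.

## 1. Introduction

Let $G=\mathrm{PSL}_2\mathbb C$. Let $M$ be a compact, connected, oriented 3-manifold with incompressible boundary, whose interior has a complete hyperbolic structure without accidental parabolics. Assume that the union $\partial_0M$ of the non-torus boundary components is nonempty.

The Ahlfors–Bers parameterization assigns to each $X\in\mathcal T(\partial_0M)$ a geometrically finite representation $\rho_X:\pi_1M\to G$ with conformal boundary $X$. It is parabolic on the boundary tori. On each component $\Sigma$ of $\partial_0M$ it is quasi-Fuchsian, and uniformizes $X_\Sigma$ and a second surface $Y_\Sigma$. The *skinning map* is
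$$\sigma_M:\mathcal T(\partial_0M)\to\mathcal T(\overline{\partial_0M}),\qquad X\mapsto (Y_\Sigma)_\Sigma .$$

**Theorem 1** (Dumas [D1, Theorem A]). *Every fiber of $\sigma_M$ is finite.*

**Previous work.** Dumas and Kent [DK] proved that skinning maps are nonconstant. Gaster [Ga] found non-injective skinning maps with critical points, for manifolds with rank-one cusps. To my knowledge, the only proof of Theorem 1 is Dumas's. It uses:

- the asymptotics of holonomy from the companion paper [D2];
- Morgan–Shalen valuations and $\Lambda$-trees;
- an isotropic cone of measured foliations;
- a stratified Kähler structure for which the Hubbard–Masur map is symplectic;
- continuation of analytic curves across totally real submanifolds.

**What is new.** We replace all five ingredients by one elementary estimate, Proposition 5. From [DK, D1] we keep only the starting point, which is to view a fiber as a set of projective structures whose holonomy extends over $M$. Apart from basic differential geometry and the definition of $\sigma_M$, we use two classical facts.

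**(N)** (Kraus–Nehari [N].) The Schwarzian derivative of a univalent map $\delta$ on the unit disk $\mathbb D$ satisfies $|S\delta(z)|(1-|z|^2)^2\le 6$.

**(A)** (See [C, Chapter 1].) A closed analytic subset of a complex manifold is a locally finite union of irreducible components. The regular locus of each is connected and dense in it, and remains so after a proper analytic subset is removed. Holomorphic functions on a compact irreducible analytic set are constant.

**Sources of ideas.** The surfaces in §4 are Epstein's [E]. Lemma 3 is a version of Thurston's straightening argument, and Lemma 4 is a Schläfli formula in the spirit of [RS]. Identity (7) extends to indiscrete representations a case of the variational formula for renormalized volume [TT, KS]. For convex cocompact manifolds, renormalized volume was related to isoperimetry in [VV]. We prove everything we need from these sources.

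## 2. Fillings

From now on $M$ is any compact, connected, oriented 3-manifold whose boundary consists of a nonempty union $\partial_0M$ of surfaces of genus at least 2 and a possibly empty union $T$ of tori. Fix a complex structure $Y$ on $\partial_0M$ that induces the boundary orientation on all components, or the opposite orientation on all components. Reversing the orientation of $M$ if necessary, assume the former.

Write each component $\Sigma$ of $Y$ as $\mathbb D/\pi_1\Sigma$. Put
$$\theta=\frac{2\,dz}{1-|z|^2},\qquad \mu=\tfrac i2\,\theta\wedge\bar\theta ,$$
so that $|\theta|^2$ is the hyperbolic metric and $\mu$ is its area form. Let $Q$ be the finite-dimensional space of holomorphic quadratic differentials on $Y$. For $\phi\in Q$ write $\phi=\phi(z)\,dz^2=q\,\theta^2$ and $\|\phi\|=\max_Y|q|$.

On each component, let $\delta_\phi:\mathbb D\to\mathbb{CP}^1$ be the map with Schwarzian $\phi$ that has the 2-jet of the identity at $0$. Its holonomy $h_\phi:\pi_1\Sigma\to G$ is defined by $\delta_\phi\circ\gamma=h_\phi(\gamma)\circ\delta_\phi$. Let $P_\phi(z)\in G$ be the Möbius map with the same 2-jet as $\delta_\phi$ at $z$. Then $P_\phi(0)=I$ and
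$$P_\phi(\gamma z)=h_\phi(\gamma)P_\phi(z)\gamma^{-1},\qquad
P_\phi^{-1}dP_\phi=-\frac{\phi(z)}2\begin{pmatrix}z&-z^2\\1&-z\end{pmatrix}dz. \tag{1}$$
The first identity is immediate. The second follows at $z=0$ from $\delta_\phi(z)=z+\phi(0)z^3/6+\cdots$, and at other points by translating and renormalizing. By (1), $P_\phi$ and $h_\phi$ depend holomorphically on $\phi$.

Identify each torus in $T$ with the flat torus $\mathbb R^2/\mathbb Z^2$. For a translation-invariant complex 1-form $\eta$ on $T$, define on each torus
$$h_\eta(x)=\begin{pmatrix}1&0\\ \int_0^x\eta&1\end{pmatrix},\qquad x\in\mathbb R^2 .$$
Every parabolic representation of $\mathbb Z^2$ is conjugate to the restriction of some $h_\eta$.

A **filling** is a tuple $(\phi,\eta,\rho,g)$, where $\rho:\pi_1M\to G$ is a homomorphism and $g$ assigns an element $g_\Sigma\in G$ to each boundary component, such that
$$\rho|_{\pi_1\Sigma}=g_\Sigma h_\phi g_\Sigma^{-1}\quad(\Sigma\subset Y),\qquad
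\rho|_{\pi_1\Sigma}=g_\Sigma h_\eta g_\Sigma^{-1}\quad(\Sigma\subset T). \tag{2}$$
Restriction here means composition with $\pi_1\Sigma\to\pi_1M$.

**Theorem 2.** *A bounded subset of $Q$ contains only finitely many $\phi$ that occur in fillings.*

*Proof that Theorem 2 implies Theorem 1.* Suppose $\sigma_M(X)=Y$. For each component $\Sigma$, there is an equivariant Riemann map from $\mathbb D$ onto the component of the domain of discontinuity of $\rho_X(\pi_1\Sigma)$ that covers $Y_\Sigma$. The Schwarzians of these maps form an element $\phi_X\in Q$. It occurs in a filling with $\rho=\rho_X$, and $\|\phi_X\|\le 3/2$ by (N). Hence there are finitely many possibilities for $\phi_X$. Finally, $\phi_X$ determines each quasi-Fuchsian representation $\rho_X|_{\pi_1\Sigma}$ up to conjugacy, so it determines $X$. ∎

## 3. Two facts about volume

Let $\rho:\pi_1M\to G$ be any homomorphism and let $f:\tilde M\to\mathbb H^3$ be a smooth $\rho$-equivariant map. Its signed volume is
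$$V(f)=\int_M f^*\mathrm{vol}.$$
Let $\partial f$ be the restriction of $f$ to the boundary. Let $\operatorname{Area}(\partial f)$ be the integral over $\partial M$ of its unsigned area element.

**Lemma 3** (isoperimetric inequality). *There is a constant $C$, independent of $\rho$ and $f$, with the following property. If the derivative of $\partial f$ has norm at most $L$ everywhere, then*
$$|V(f)|\le\tfrac12\operatorname{Area}(\partial f)+C(1+L).$$

*Proof.* Let $c$ be a Lipschitz map of a $k$-simplex into $\mathbb H^3$, where $k=1$ or $2$. Write $c=(s,\nu)\in(0,\infty)\times S^2$ in polar coordinates about a point off its image, and let $J\ge0$ be the $k$-dimensional Jacobian of $\nu$. The $k$-volume of $c$ is at least $\int(\sinh^k s)\,J$. The geodesic cone on $c$ has $(k+1)$-volume $\int\big(\int_0^s\sinh^k\big)J$. Since $\int_0^s\sinh^k\le\int_0^s\sinh^{k-1}\cosh=\frac1k\sinh^k s$, we get
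$$\operatorname{vol}_{k+1}(\text{cone on }c)\le\tfrac1k\operatorname{vol}_k(c). \tag{3}$$

Fix a smooth triangulation of $M$ and lift it to $\tilde M$. Define an equivariant, locally Lipschitz map $f'$ as follows. It agrees with $f$ on the boundary and on all vertices. It sends the remaining edges to geodesic segments. It is extended over the remaining triangles, and then over the tetrahedra, by geodesic coning from their barycenters, whose images are chosen equivariantly.

Each non-boundary triangle consists of three cones on edges. A cone on a geodesic segment has area at most $\pi$. A cone on a boundary edge has area $O(L)$ by (3). So every non-boundary triangle has area $O(1+L)$.

By (3) again, the volume of each tetrahedron is at most half the area of its boundary. Each boundary triangle lies in exactly one tetrahedron, so summing gives the required bound for $V(f')$.

The geodesic homotopy from $f$ to $f'$ is equivariant, locally Lipschitz, and stationary on the boundary. Stokes' theorem therefore gives $V(f)=V(f')$. ∎

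Write $\mathbb H^3=G/K$ with $K=\mathrm{PSU}_2$. A *frame* for $f$ is a local lift $F$ of $f$ to $G$. Decompose
$$F^{-1}dF=a+\Psi,\qquad \Psi=\frac12\begin{pmatrix}e_3&e_1-ie_2\\ e_1+ie_2&-e_3\end{pmatrix},$$
into its skew-Hermitian part $a$ and its Hermitian part $\Psi$. The metric of curvature $-1$ pulls back to $e_1^2+e_2^2+e_3^2$. Orient $\mathbb H^3$ so that $f^*\mathrm{vol}=e_1\wedge e_2\wedge e_3$. Multiplying out gives
$$\operatorname{tr}(\Psi\wedge\Psi\wedge\Psi)=\tfrac{3i}2\,f^*\mathrm{vol}. \tag{4}$$
Replacing $F$ by $Fk$, where $k$ is $K$-valued, replaces $\Psi$ by $k^{-1}\Psi k$ and $a$ by $k^{-1}ak+k^{-1}dk$.

Now let $(\rho_t,f_t)$, $t\in[0,1]$, be a smooth family. A dot denotes $\partial_t$, and $d$ is taken along $M$ only. Pulling back $G\to G/K$ and dividing by $\pi_1M$ gives a principal $K$-bundle $\mathcal F$ over $M\times[0,1]$. A section over $U\times[0,1]$, with $U$ small, is a family of frames $F_t$ up to left multiplication by some $\rho_t(\gamma)$. This ambiguity does not affect $a$ or $\Psi$.

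Call a collection of such sections *steady* if its transition functions do not depend on $t$. For a steady collection, both $\dot a$ and $\Psi$ transform by conjugation, so $\operatorname{tr}(\dot a\wedge\Psi)$ is well defined.

**Lemma 4** (Schläfli formula). *For any steady collection of frames of $\partial f_t$ covering $\partial M$,*
$$\frac d{dt}V(f_t)=\int_{\partial M}i\operatorname{tr}(\dot a\wedge\Psi).$$

*Proof.* The given sections are tangent to a unique $K$-invariant lift of $\partial_t$ to $\mathcal F|_{\partial M\times[0,1]}$. Extend this lift to $\mathcal F$ by a partition of unity, and flow local frames of $f_0$ along it. The result is a steady collection covering $M$. On $\partial M$ it differs from the given one by transition functions independent of $t$.

Let $d_a$ be the covariant exterior derivative. The two parts of the Maurer–Cartan equation are
$$da+a\wedge a+\Psi\wedge\Psi=0,\qquad d_a\Psi=0 .$$
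Differentiating the first gives $d_a\dot a=-\dot\Psi\wedge\Psi-\Psi\wedge\dot\Psi$. With the second and (4), this yields
$$d\operatorname{tr}(\dot a\wedge\Psi)=-2\operatorname{tr}(\dot\Psi\wedge\Psi\wedge\Psi)
=-\tfrac23\,\partial_t\operatorname{tr}(\Psi\wedge\Psi\wedge\Psi)=-i\,\partial_t(f_t^*\mathrm{vol}).$$
Apply Stokes' theorem. ∎

## 4. The estimate

**Proposition 5.** *There is a constant $C=C(M,Y)$ such that every smooth path of fillings $(\phi_t,\eta_t,\rho_t,g_t)$, $t\in[0,1]$, satisfies*
$$\|\phi_1\|\le C\,(1+\|\phi_0\|^2).$$

*Proof.* Below, $C$ and $c$ denote positive constants depending only on $M$ and $Y$. We may assume that $R:=\|\phi_1\|\ge1$. Multiplying $\eta$ by a positive constant conjugates $h_\eta$ by a diagonal matrix, which can be absorbed into $g$. So we may also assume that $|\eta_t|\le1$ for all $t$. Put
$$r_t=\tfrac t2\log(2R),\qquad u_t=-e^{-r_t}q_t ,$$
where $\phi_t=q_t\theta^2$. We often omit the subscript $t$.

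**Step 1: boundary maps.** Let
$$b(z)=\frac1{\sqrt{1-|z|^2}}\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix},$$
an automorphism of $\mathbb D$ sending $0$ to $z$. On the universal cover of each boundary component $\Sigma$, define
$$F(z)=g_\Sigma\,P_\phi(z)\,b(z)\begin{pmatrix}e^{-r/2}&0\\0&e^{r/2}\end{pmatrix}\quad(\Sigma\subset Y),
\qquad F(x)=g_\Sigma\,h_\eta(x)\quad(\Sigma\subset T). \tag{5}$$

On $Y$ we have $\gamma^{-1}b(\gamma z)=b(z)k_\gamma(z)$, where $k_\gamma(z)$ is a rotation about $0$, that is, a diagonal element of $K$. By (1) and (2),
$$F(\gamma z)=\rho(\gamma)F(z)k_\gamma(z).$$
On $T$ the same holds with $k_\gamma=I$. Thus $F_t$ projects to a $\rho_t$-equivariant map from the boundary to $\mathbb H^3$. (On $Y$ this is the Epstein surface of the metric $e^{2r}|\theta|^2$.) The frames are steady because $k_\gamma$ does not depend on $t$.

These maps form a section over $\partial M\times[0,1]$ of the bundle
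$$(\tilde M\times[0,1]\times\mathbb H^3)/\pi_1M\to M\times[0,1].$$
The fiber is contractible, so they extend to a smooth family of $\rho_t$-equivariant maps $f_t:\tilde M\to\mathbb H^3$.

**Step 2: area and volume.** Direct multiplication, using (1), gives
$$b^{-1}db=\frac12\begin{pmatrix}i\omega&\theta\\ \bar\theta&-i\omega\end{pmatrix},\qquad
b^{-1}(P_\phi^{-1}dP_\phi)\,b=\begin{pmatrix}0&0\\-q\theta&0\end{pmatrix},$$
where $\omega$ is a real 1-form independent of $t$. Hence
$$F^{-1}dF=\frac12\begin{pmatrix}i\omega&e^r\theta\\ e^{-r}\bar\theta+2u\theta&-i\omega\end{pmatrix}\ \text{ on }Y,
\qquad F^{-1}dF=\begin{pmatrix}0&0\\ \eta&0\end{pmatrix}\ \text{ on }T.$$
In both cases
$$\Psi=\frac12\begin{pmatrix}0&\bar\xi\\ \xi&0\end{pmatrix},\qquad
a=\frac12\begin{pmatrix}i\omega&-\bar\zeta\\ \zeta&-i\omega\end{pmatrix},\qquad
i\operatorname{tr}(\dot a\wedge\Psi)=\operatorname{Re}\big(\tfrac i2\,\dot\zeta\wedge\bar\xi\big).$$
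On $T$ we have $\xi=\zeta=\eta$ and $\omega=0$. On $Y$ we have
$$\xi=u\theta+(\cosh r)\,\bar\theta,\qquad \zeta=u\theta-(\sinh r)\,\bar\theta .$$

The metric induced by $\partial f$ is $|\xi|^2$. On $T$, the derivative of $\partial f$ therefore has norm at most $1$. On $Y$,
$$\|d(\partial f)\|\le\cosh r+|u|,\qquad \text{area element}=\big|\cosh^2r-|u|^2\big|\,\mu. \tag{6}$$

On $Y$ we also have $\frac i2\dot\zeta\wedge\bar\xi=(\dot u\bar u+\dot r\cosh^2r)\,\mu$. So Lemma 4 gives
$$\frac d{dt}V(f_t)=\frac d{dt}\left[\int_Y\Big(\int_0^{r}\cosh^2s\,ds+\tfrac12|u|^2\Big)\mu+\frac i4\int_T\eta\wedge\bar\eta\right]. \tag{7}$$

**Step 3: comparison.** At $t=0$ we have $r=0$ and $|u|\le\|\phi_0\|$. By (6) and Lemma 3,
$$|V(f_0)|\le C(1+\|\phi_0\|^2).$$
Integrate (7), and use $\int_0^r\cosh^2\ge\int_0^r\cosh\sinh=\frac12(\cosh^2r-1)$. This gives
$$V(f_1)\ \ge\ \frac12\int_Y\big(\cosh^2r_1+|u_1|^2\big)\mu-C(1+\|\phi_0\|^2). \tag{8}$$

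At $t=1$ we have $e^{r_1}=\sqrt{2R}$, so
$$|u_1|\le\tfrac12e^{r_1}\le\cosh r_1\le\sqrt{2R}.$$
By (6) and Lemma 3,
$$V(f_1)\ \le\ \frac12\int_Y\big(\cosh^2r_1-|u_1|^2\big)\mu+C\sqrt R. \tag{9}$$

Comparing (8) and (9),
$$\int_Y|u_1|^2\mu\le C\big(\sqrt R+\|\phi_0\|^2\big).$$
All norms on $Q$ are equivalent, so
$$\int_Y|u_1|^2\mu=\frac1{2R}\int_Y|q_1|^2\mu\ge cR .$$
Thus $cR\le C(\sqrt R+\|\phi_0\|^2)$, which proves the proposition. ∎

## 5. Proof of Theorem 2

The group $G\cong \mathrm{SO}_3\mathbb C$ is an affine algebraic subset of $\mathbb C^9$. Choose finite presentations of the fundamental groups, and regard $w=(\eta,\rho,g)$ as a point of some $\mathbb C^n$. The set $Z\subset Q\times\mathbb C^n$ of fillings is defined by finitely many equations that are polynomial in $w$, with coefficients holomorphic in $\phi$. Homogenizing them in $w$ gives a closed analytic set
$$\hat Z\subset Q\times\mathbb{CP}^n\qquad\text{with}\qquad \hat Z\cap(Q\times\mathbb C^n)=Z .$$

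Let $Z'$ be an irreducible component of $\hat Z$ that meets $Z$. By (A), $Z'_{\rm reg}\cap Z$ is a connected manifold and is dense in $Z'$. Each of its points is joined to a fixed one by a smooth path of fillings. By Proposition 5, the coordinate $\phi$ is bounded on this manifold, and hence on $Z'$. So $Z'$ is compact, and by (A) the coordinate $\phi$ is constant on $Z'$.

If $B\subset Q$ is a closed ball, only finitely many components of $\hat Z$ meet the compact set $B\times\mathbb{CP}^n$. Hence only finitely many $\phi\in B$ occur in fillings. This proves Theorem 2, and with it Theorem 1. ∎

## Appendix. Limits of extendable representations

This appendix is not needed for Theorem 1. Dumas's Intersection Theorem [D1, Theorem B] concerns the Zariski closure of the set of boundary characters that extend over $M$. We show that it follows from the same estimate.

Let $W\subset\mathbb C^n$ be the algebraic set of triples $w=(\eta,\rho,g)$ for which (2) is imposed only on the tori. Define
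$$p:W\to\mathcal R=\prod_{\Sigma\subset Y}\operatorname{Hom}(\pi_1\Sigma,G),\qquad p(w)=\big(g_\Sigma^{-1}\,\rho|_{\pi_1\Sigma}\,g_\Sigma\big)_\Sigma .$$

**Theorem 6.** *A bounded subset of $Q$ contains only finitely many $\phi$ with $h_\phi\in\overline{p(W)}$.*

*Proof.* Apply resolution of singularities [H] to the closure of the graph of $p$ in $\mathbb{CP}^n\times\mathcal R$. This gives a smooth variety $\hat W$, containing $W_{\rm reg}$ as a dense Zariski-open subset, on which $p$ extends to a proper map with image $\overline{p(W)}$. The analytic set
$$\{(\phi,w)\in Q\times\hat W: p(w)=h_\phi\}$$
is proper over $Q$. By the argument of §5, it suffices to prove the inequality of Proposition 5 for smooth paths $(\phi_t,w_t)$ in this set.

The complement of $W_{\rm reg}$ in $\hat W$ has real codimension at least 2. So $w_t$ is a $C^\infty$ limit of paths $w^j_t$ in $W_{\rm reg}$, and $h^j_t=p(w_t^j)$ converges smoothly to $h_t=h_{\phi_t}$. Liftability to $\mathrm{SL}_2\mathbb C$ is constant on connected components of $\mathcal R$ and holds for Fuchsian groups. We can therefore choose smoothly convergent lifts of these paths.

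On each component $\Sigma$ of $Y$, choose $\chi\in C_c^\infty(\mathbb D)$ with $\sum_{\gamma\in\pi_1\Sigma}\chi\circ\gamma^{-1}=1$. Using the lifts, set
$$P^j_t(z)=\Big(\sum_\gamma\chi(\gamma^{-1}z)\,h^j_t(\gamma)h_t(\gamma)^{-1}\Big)P_{\phi_t}(z).$$
Then $P^j_t(\gamma z)=h_t^j(\gamma)P^j_t(z)\gamma^{-1}$, and the sum converges smoothly to $I$ on compact sets. So for large $j$ the map $P^j_t$ takes values in $\mathrm{PGL}_2\mathbb C=G$.

Form the frames (5) from $P^j_t$ and $w^j_t$, with the same $r_t$ as before and with $\eta^j_t$ rescaled to have norm at most 1. These frames are steady. On $Y$, the forms $F^{-1}dF$ do not involve $g$, and they converge smoothly in $(z,t)$ to those of Step 2. The torus terms are uniformly bounded. Lemmas 3 and 4 therefore give (8) and (9) for the corresponding maps $f^j_1$, with errors tending to $0$ as $j\to\infty$. The comparison in Step 3 gives the required inequality. ∎

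To recover Dumas's formulation, note that the Zariski and Euclidean closures of a constructible set agree. Holonomies of projective structures are irreducible on each component [GKM], and convergence to an irreducible character lifts to convergence of representations. So every point of his intersection comes from some $\phi$ with $h_\phi\in\overline{p(W)}$. His holonomy variety is a finite union of properly embedded copies of $Q$ [GKM, Theorem 11.4.1], so the intersection is discrete.
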